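\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\from}{\colon}
\newcommand{\SigmaTwo}{\mathbf{\Sigma}^1_2}
\newcommand{\PiTwo}{\mathbf{\Pi}^1_2}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Symmetrically continuous functions]{Discontinuity sets of
  symmetrically continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


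\begin{abstract}
  We show that the family of discontinuity sets of symmetrically
  continuous real functions is $\SigmaTwo$-complete, as is the
  $\sigma$-ideal of their compact subsets. This gives a negative
  solution to the problem of characterizing these sets.
\end{abstract}

\maketitle

\section*{Introduction}

A function $f \from \R \to \R$ is \emph{symmetrically continuous} if
$f(x+h) - f(x-h) \to 0$ as $h \to 0$, for all $x \in \R$. We call a
subset of $\R$ \emph{exceptional} if it is the set of all points of
discontinuity of such a function. Every exceptional set is $F_\sigma$.

A subset of a Polish space is $\SigmaTwo$ if it is a continuous image of
a co-analytic set, and $\PiTwo$ if its complement is $\SigmaTwo$. A
$\SigmaTwo$ set is \emph{$\SigmaTwo$-complete} if every $\SigmaTwo$ set is
its preimage under a Borel function, in which case it is not $\PiTwo$.
We write $\calK(X)$ for the space of compact subsets of $X$ with the
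Vietoris topology. A subset of $\calK(X)$ is \emph{hereditary} if it
contains all compact subsets of its members.

The study of exceptional sets began in 1935 with a question of
Hausdorff (see \cite{Hausdorff}). Fried showed that they are meager
(see \cite{Fried}). Preiss showed that they are null, extending work of
Stein--Zygmund on measurable functions, and obtained uncountable
examples from sets of absolute convergence of trigonometric series
(see \cite{Preiss, SteinZygmund}). The smallness results were later
sharpened by Belna and Uher (see \cite{Belna, Uher}). The problem of
determining exactly which sets are exceptional is recorded as open in
\cite[Chapter 2]{Thomson}, and appears to have remained so.

Here we compute the complexity of this problem. It turns out that a
simple reformulation of the definition (Proposition \ref{normalform})
is optimal, and that no $\PiTwo$ condition characterizes the exceptional
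sets. This is the sense in which our solution is negative. The use of
$\SigmaTwo$-completeness for such a purpose follows the work of
Becker--Kahane--Louveau on thin sets in harmonic analysis (see
\cite{BKL}).

In \S\ref{cozero}, we reduce the problem to upper semicontinuous
functions and develop ways of building them. A first consequence is
the following extension of Preiss's examples.

\begin{introtheorem} \label{groups}
  Suppose that $H$ is a $\sigma$-compact subgroup of $\R$. Then $H$ is
  contained in an exceptional set if and only if $H \neq \R$.
\end{introtheorem}

In \S\ref{sums}, we observe that the symmetric continuity of such a
function is uniform on each of countably-many closed sets, and use
Baire category to deduce that exceptional sets contain certain doubly
infinite sums of differences of their elements.

In \S\ref{exact}, we combine these tools to obtain our main result.

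\begin{introtheorem} \label{main}
  The set of sequences $(K_n)_{n \in \N} \in \calK(\R)^\N$ for which
  $\bigcup_{n \in \N} K_n$ is exceptional is $\SigmaTwo$-complete.
\end{introtheorem}

In \S\ref{compact}, we show that the problem is no easier if one asks
only for the size of the exceptional sets. Let $\calI$ denote the
$\sigma$-ideal of compact subsets of $[0,1]$ which are contained in
exceptional sets.

\begin{introtheorem} \label{ideal}
  The set $\calI \subseteq \calK([0,1])$ is $\SigmaTwo$-complete.
\end{introtheorem}

Recall that a compact set is covered by countably-many members of a
hereditary family $\calB$ if and only if each of its non-empty closed
subsets has a non-empty relatively open subset whose closure is in
$\calB$. This condition is $\PiTwo$ whenever $\calB$ is, so we also
obtain the following.

\begin{introtheorem} \label{basis}
  Suppose that $\calB \subseteq \calI$ is hereditary and $\PiTwo$. Then
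  some member of $\calI$ cannot be covered by countably-many members
  of $\calB$.
\end{introtheorem}

In particular, no analytic or co-analytic notion of thinness generates
$\calI$. For instance, the compact sets generating proper subgroups of
$\R$ form a hereditary Borel family, so there is an exceptional set
which cannot be covered by countably-many of the proper subgroups
appearing in Theorem \ref{groups}.

The reductions behind Theorems \ref{main} and \ref{ideal} share a
combinatorial ingredient, whose proof is deferred to an appendix. It
depends on Steel's theorem on descending sequences of Turing degrees
(see \cite{Steel}). Our references for descriptive set theory and
hyperarithmetic theory are \cite{Kechris} and \cite{Sacks}.

\section{Symmetric cozero sets} \label{cozero}

By a \emph{group}, we mean a locally compact Polish abelian group $G$
with a compatible invariant metric, which is necessarily complete. We
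write $|x|$ for the distance from $x$ to $0$, $B(x,r)$ for the open
ball, and $nA$ for $\{nx \mid x \in A\}$. Symmetric continuity of a
function $u \from G \to \R$ is defined as before. As $y \mapsto 2x - y$
is an involution fixing $x$, it is equivalent to the requirement that
\[
  x_m \to x \implies
    \liminf_{m \to \infty} \bigl( u(2x - x_m) - u(x_m) \bigr) \ge 0.
\]
A \emph{weight} is a symmetrically continuous upper semicontinuous
function $u \from G \to [0,1]$, and a \emph{symmetric cozero set} is a
set of the form $\{x \in G \mid u(x) > 0\}$, where $u$ is a weight. Note
that such sets are $\sigma$-compact.

\begin{proposition} \label{normalform}
  Suppose that $D \subseteq \R$. Then $D$ is exceptional if and only if
  it is a symmetric cozero set with empty interior.
\end{proposition}

\begin{proof}
  Suppose that $D$ is the discontinuity set of a symmetrically
  continuous function $f$. The oscillation $\omega(x) = \inf_{r > 0}
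  \diam f(B(x,r))$ is upper semicontinuous, and positive exactly on
  $D$. If $|f(2x-y) - f(y)| \le \epsilon$ for all $y \in B(x,\delta)$,
  then $\omega(2x-y) \le \omega(y) + 2\epsilon$ for all $y \in
  B(x,\delta)$. It follows that $\min\{\omega, 1\}$ is a weight.
  Fried's theorem that every symmetrically continuous function on $\R$
  has a dense set of continuity points (see \cite{Fried}) implies that
  $D$ has empty interior.

  Conversely, a weight is continuous at each of its zeros, and if these
  are dense, then it is discontinuous at all other points.
\end{proof}

We can now dispose of the upper bounds in Theorems \ref{main} and
\ref{ideal}. Code each upper semicontinuous function $u \from \R \to
[0,1]$ by the closed set $\{(x,t) \mid 0 \le t \le u(x)\}$. The codes
form a standard Borel space, and $u(x)$ is a Borel function of $x$ and
the code. Symmetric continuity of $u$ is therefore a co-analytic
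condition, as are the conditions that $\bigcup_{n} K_n = \{u > 0\}$,
that $K \subseteq \{u > 0\}$, and that each of the closed sets $\{u \ge
2^{-n}\}$ is nowhere dense. So Proposition \ref{normalform} shows that
the sets in both theorems are $\SigmaTwo$.

Most of our weights will be obtained by minimizing over a parameter.

\begin{proposition} \label{minimum}
  Suppose that $G$ is a group, $\Theta$ is a non-empty compact metric
  space, $\Phi \from \Theta \times G \to [0,\infty]$ is lower
  semicontinuous, and $\phi(x) = \min_{\theta \in \Theta}
  \Phi(\theta,x)$. Suppose also that
  \[
    \limsup_{m \to \infty}
      \bigl( \phi(2x - x_m) - \Phi(\theta_m, x_m) \bigr) \le 0
  \]
  whenever $(\theta_m, x_m) \to (\theta, x)$ and $\sup_m \Phi(\theta_m,
  x_m) < \infty$. Then $\{\phi < c\}$ is a symmetric cozero set for all
  $0 < c \le \infty$.
\end{proposition}

\begin{proof}
  The compactness of $\Theta$ implies that $\phi$ is lower
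  semicontinuous, so $u = e^{-\phi}$ is upper semicontinuous. If $u$ is
  not a weight, then there are $\epsilon > 0$ and $x_m \to x$ with
  $u(2x - x_m) \le u(x_m) - \epsilon$ for all $m$. Then $\phi(x_m) \le
  \log(1/\epsilon)$ and $\phi(2x - x_m) \ge \phi(x_m) + \epsilon$.
  Choosing $\theta_m$ with $\Phi(\theta_m,x_m) = \phi(x_m)$ and passing
  to a convergent subsequence contradicts our hypothesis. So $u$ is a
  weight, and hence so is $\max\{0, u - e^{-c}\}$.
\end{proof}

A \emph{seminorm} is a subadditive even function $\nu \from G \to
[0,\infty)$ vanishing at $0$. Every seminorm satisfies
\begin{equation} \label{seminorm}
  \nu(2x - y) \le \nu(y) + \min \{ \nu(2x - 2y), 2\nu(x) \}.
\end{equation}
The use of series of seminorms below goes back to \cite{Preiss}.

\begin{proposition} \label{closure}
  Open sets, cosets of closed subgroups, and sets of the form $\{x \mid
  \sum_n \nu_n(x) < \infty\}$, where each $\nu_n$ is a continuous
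  seminorm, are symmetric cozero sets. The class of symmetric cozero
  sets is closed under countable unions, finite intersections, and
  images and preimages under coordinate projections $G' \times G \to G$.
\end{proposition}

\begin{proof}
  Continuous functions into $[0,1]$ and characteristic functions of
  cosets of closed subgroups are weights. If $x_m \to x$ and $\sum_n
  \nu_n(x_m)$ is bounded, then $\sum_n \nu_n(x) < \infty$, so
  \eqref{seminorm} and dominated convergence allow us to apply
  Proposition \ref{minimum} to $\sum_n \nu_n$, with $\Theta$ a singleton.

  If each $u_n$ is a weight, then so are $\sum_n 2^{-n-1} u_n$, $u_0
  u_1$, and the composition of $u_0$ with a continuous homomorphism.
  This leaves the projection of $\{u > 0\}$, where $u$ is a weight on
  $G' \times G$. By what we have already shown, we can assume that $u$
  vanishes off $\Theta \times G$ for some non-empty compact set
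  $\Theta \subseteq G'$. Set $\Phi = -\log u$. If $(\theta_m,x_m) \to
  (\theta,x)$ and $u(\theta_m,x_m)$ is bounded away from zero, then
  \[
    \phi(2x - x_m) \le -\log u(2\theta - \theta_m, 2x - x_m)
      = \Phi(\theta_m, x_m) + o(1),
  \]
  so Proposition \ref{minimum} applies with $c = \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}.]
  By Proposition \ref{normalform}, $\R$ is not exceptional. Suppose
  that $x_0 \notin H$, and write $H$ as an increasing union of compact
  sets $K_n = -K_n$ containing $0$. Let $K_{n,l}$ be the sum of $l$
  copies of $K_n$, with $K_{n,0} = \{0\}$. Fix $M_n$ such that $M_n
  \dist(x_0, K_{n,2^n}) \ge 1$, and set
  \[
    \nu_n(x) = \inf_{l \in \N}
      \bigl( 2^{-n} l + M_n \dist(x, K_{n,l}) \bigr).
  \]
  Then $\nu_n$ is a continuous seminorm, $\nu_n \le 2^{-n}$ on $K_n$,
  and $\nu_n(x_0) \ge 1$. So $\{\sum_n \nu_n < \infty\}$ is a proper
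  subgroup of $\R$ containing $H$. It has empty interior, and is
  therefore exceptional by Propositions \ref{normalform} and
  \ref{closure}.
\end{proof}

Let $\|x\|$ denote the distance from $x \in \R$ to $\Z$. Given integers
$N_i \ge 2$, set $q_i = \prod_{l < i} N_l$, and associate with each
sequence of digits $0 \le d_i < N_i$ the number $\val(d) = \sum_i d_i /
q_{i+1} \in [0,1]$. Then
\begin{equation} \label{digits}
  \| q_i \val(d) - d_i / N_i \| \le 1 / N_i.
\end{equation}
Such expansions allow us to replace $\R$ with a zero-dimensional group.

\begin{proposition} \label{transfer}
  Suppose that $Q = (\Z / 3\Z)^\N$. Then there is a $\sigma$-compact set
  $\Delta \subseteq \R \times Q$ such that a set $P \subseteq Q$ is a
  symmetric cozero set if and only if $\Delta[P] = \{x \in \R \mid
  \exists z \in P \ (x,z) \in \Delta\}$ is exceptional.
\end{proposition}

\begin{proof}
  Identify $\Z / 3\Z$ with the subgroup $\{0, 1/3, 2/3\}$ of $\R / \Z$,
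  set $N_i = 6 \cdot 4^i$, fix $\iota \from \N \to \N$ taking every value
  infinitely often, and define
  \[
    \textstyle
    \Delta = \{ (x,z) \mid \sum_i 2^i \| q_i x - z_{\iota(i)} \| < \infty \}.
  \]
  This is a subgroup of $\R \times Q$, and a symmetric cozero set by
  Proposition \ref{closure}. Our choice of $\iota$ implies that each $x$
  is related to at most one $z$. By \eqref{digits}, each $z$ is related
  to the number with digits $z_{\iota(i)} N_i$, whereas the number with
  digits $N_i / 2$ is related to nothing. So $\Delta[Q]$ is a proper
  subgroup of $\R$, and has empty interior.

  As $\Delta[P]$ is a projection of $\Delta \cap (\R \times P)$ and $P$
  is a projection of $\Delta \cap (\Delta[P] \times Q)$, the result
  follows from Propositions \ref{normalform} and \ref{closure}.
\end{proof}

\section{Sums of differences} \label{sums}

The next result is our only source of obstructions. Its important
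feature is that the sets $E_i$ in condition (1) can be chosen
independently of one another.

\begin{proposition} \label{obstruction}
  Suppose that $G$ is a group, $P \subseteq G$ is a symmetric cozero
  set, $Z$ is a non-empty compact metric space, and $\sigma \from Z \to
  P$ is continuous. Then there are a point $x \in \sigma(Z)$, non-empty
  open sets $V_i \subseteq Z$, and hereditary Borel sets $\calE_i
  \subseteq \calK(G)$, for $i \in \N$, such that:
  \begin{enumerate}
    \item If $h_i \in E_i \in \calE_i$ for all $i \in \N$, then $\sum_i
      h_i$ converges and $x + \sum_i h_i \in P$.
    \item If $Z' \subseteq V_i$ is non-empty and compact, then there are
      a point $z \in Z'$ and neighborhoods $U_n$ of $z$ in $Z'$ for
      which
      \[
        \textstyle
        \sum_{n \in \N} 8 \bigl( \sigma(U_n) - \sigma(z) \bigr) \in \calE_i,
      \]
      where the series defining this set converge uniformly.
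  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix a weight $u$ with $P = \{u > 0\}$, and define
  \begin{align*}
    C(\epsilon, \delta) & = \{ c \in G \mid \forall y \in B(c,\delta) \
      |u(2c - y) - u(y)| \le \epsilon \}, \\
    H(c, \epsilon, r) & = \{ h \in G \mid \forall y \in B(c,r) \
      |u(y + h) - u(y)| \le \epsilon \}.
  \end{align*}
  As $u$ is Baire class one, the complement of $H(c,\epsilon,r)$ is a
  projection of a $\sigma$-compact set, so $H(c,\epsilon,r)$ is
  $G_\delta$. By composing the reflections about $c$ and $c'$, we see
  that
  \begin{equation} \label{translate}
    c, c' \in C(\epsilon,\delta) \text{ and } |c' - c| < \delta/2
      \implies 2(c' - c) \in H(c, 2\epsilon, \delta/2).
  \end{equation}

  \begin{lemma} \label{closed}
    Suppose that $\tau$ is a continuous function from a non-empty compact
    metric space to $G$. Then there is a point $z$ such that for all
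    $\epsilon > 0$, there are $\delta > 0$ and a neighborhood $U$ of $z$
    with $\tau(U) \subseteq C(\epsilon,\delta)$.
  \end{lemma}

  \begin{proof}
    As reflection about $c$ is an involution of $B(c,\delta)$, a point
    $c$ is in $C(\epsilon,\delta)$ if and only if every $y \in G$
    satisfies $|y - c| \ge \delta$ or $u(2c - y) \ge u(y) - \epsilon$.
    So upper semicontinuity implies that $C(\epsilon,\delta)$ is closed.
    Symmetric continuity means that $G = \bigcup_m C(\epsilon, 2^{-m})$
    for all $\epsilon > 0$. By the Baire category theorem, the interiors
    of the sets $\tau^{-1}(C(\epsilon,2^{-m}))$ have dense union, and
    some point lies in this union for all rational $\epsilon > 0$.
  \end{proof}

  We call such a point \emph{$\tau$-regular}.

  \begin{lemma} \label{order}
    Suppose that $I \subseteq \N$ is finite and $h_i \in H(c, \epsilon_i,
    r_i) \cap B(0, 2^{-i-2} r_i)$ for all $i \in I$. Then $|u(y + \sum_{i
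    \in I} h_i) - u(y)| \le \sum_{i \in I} \epsilon_i$ for all $y$ in a
    neighborhood of $c$.
  \end{lemma}

  \begin{proof}
    Suppose that $|y - c| < r_i / 2$ for all $i \in I$, and add the
    terms $h_i$ to $y$ in order of increasing $r_i$. Those preceding
    $h_i$ have total size at most $r_i / 2$, so $h_i$ is added to a point
    of $B(c,r_i)$, and changes the value of $u$ by at most $\epsilon_i$.
  \end{proof}

  Fix a $\sigma$-regular point $z_0$, and set $x = \sigma(z_0)$ and
  $\epsilon_i = 2^{-i-2} u(x)$. Let $\calE_i$ consist of the compact
  sets contained in $H(x,\epsilon_i,r) \cap B(0, 2^{-i-2} r)$ for some
  rational $0 < r \le 1$. This family is hereditary and Borel. In the
  situation of condition (1), the series converges because $|h_i| <
  2^{-i-2}$. Lemma \ref{order} gives $u(x + \sum_{i < n} h_i) \ge u(x) /
  2$ for all $n$, and this inequality passes to the limit by upper
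  semicontinuity. So condition (1) holds.

  For condition (2), we will use the pseudometric
  \[
    d_u(c,c') = \inf_{r > 0} \sup_{|t| < r} |u(c+t) - u(c'+t)|.
  \]
  Fix $i \in \N$, set $\eta = \epsilon_i / 8$, and choose $\delta > 0$
  and an open neighborhood $V_i$ of $z_0$ with $\sigma(V_i) \subseteq
  C(\eta,\delta) \cap B(x,\delta)$. Given $Z'$, define $\tau \from Z' \to
  G$ by $\tau(z') = 2\sigma(z') - x$, fix a $\tau$-regular point $z$, and
  set $x_1 = \tau(z)$. Reflection about $\sigma(z)$ shows that $|u(x_1 +
  t) - u(x - t)| \le \eta$ for small $t$, so symmetric continuity at $x$
  yields $d_u(x,x_1) \le \eta$.

  Choose $0 < \delta_n \le 1$ and compact neighborhoods $U_n$ of $z$ in
  $Z'$ with $\tau(U_n) \subseteq C(2^{-n-2}\eta, \delta_n) \cap B(x_1,
  2^{-n-4}\delta_n)$, and set
  \[
    J_n = 2(\tau(U_n) - x_1) = 4(\sigma(U_n) - \sigma(z)).
  \]
  Then $0 \in J_n \subseteq H(x_1, 2^{-n-1}\eta, \delta_n / 2) \cap B(0,
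  2^{-n-3}\delta_n)$, by \eqref{translate}. The compact sets $T_M =
  \sum_{n \ge M} J_n$ decrease, contain $0$, and have vanishing
  diameters.

  Now apply Lemma \ref{closed} to the function $(h_n)_{n \in \N} \mapsto
  x_1 + \sum_n h_n$ on $\prod_n J_n$. We obtain $\delta' > 0$, $N \in
  \N$, and $x_2 \in x_1 + \sum_{n < N} J_n$ such that $x_2 + T_N
  \subseteq C(\eta,\delta')$. Lemma \ref{order} gives $d_u(x_1,x_2) \le
  \eta$, so $d_u(x,x_2) \le 2\eta$. We can therefore find a rational
  number $0 < r \le \min\{1, \delta'/2\}$ such that
  \[
    |t| < 2r \implies |u(x + t) - u(x_2 + t)| \le 3\eta.
  \]
  Fix $M \ge N$ with $T_M \subseteq B(0, 2^{-i-3} r)$. Then $2T_M
  \subseteq H(x_2, 2\eta, \delta'/2)$ by \eqref{translate}. So if $h \in
  2T_M$ and $|t| < r$, then
  \[
    |u(x + t + h) - u(x + t)|
      \le 6\eta + |u(x_2 + t + h) - u(x_2 + t)| \le \epsilon_i.
  \]
  It follows that $2T_M \in \calE_i$, so the neighborhoods $U_{M+n}$ are
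  as required.
\end{proof}

\section{$F_\sigma$ sets} \label{exact}

We first construct the cost functions from which our weights will be
built. The power set $\calP(\Lambda)$ of a countable set $\Lambda$ carries
the product topology.

\begin{proposition} \label{cost}
  Suppose that $\Lambda$ is countable, $\calA \subseteq \calP(\Lambda)$ is
  non-empty and compact, each of the sets $\Lambda_n \subseteq \Lambda$
  has finite intersection with every member of $\calA$, and $b_n$ are
  positive integers with $\sum_n 1/b_n \le 1/2$. Then there is a monotone
  lower semicontinuous function $\rho \from \calP(\Lambda) \to
  [0,\infty]$ such that:
  \begin{enumerate}
    \item If $\theta \in \calA$, then $\rho(\theta) \le 1/2$.
    \item If $\rho(\theta) < 1$, then $\theta \cap \Lambda_n$ is covered
      by fewer than $b_n$ members of $\calA$, for all $n$.
    \item If $\theta_m \to \theta$ and $\sup_m \rho(\theta_m) < \infty$,
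      then $\rho(\theta_m \cup \theta) - \rho(\theta_m) \to 0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\kappa_n(\theta)$ be the least size of a finite subfamily of
  $\calA$ covering $\theta \cap \Lambda_n$, or $\infty$ if there is none.
  Then $\kappa_n$ is monotone and subadditive, and it is lower
  semicontinuous because $\calA$ is compact. Set $\rho = \sum_n \kappa_n
  / b_n$. Conditions (1) and (2) are clear. In the situation of
  condition (3), we have $\rho(\theta) < \infty$, so each set $\theta
  \cap \Lambda_n$ is finite, and hence contained in $\theta_m$ for all
  large $m$. Thus
  \[
    \textstyle
    \limsup_m \bigl( \rho(\theta_m \cup \theta) - \rho(\theta_m) \bigr)
      \le \sum_{n \ge N} \kappa_n(\theta) / b_n
  \]
  for all $N \in \N$, and the right side tends to zero.
\end{proof}

A \emph{cell} is an element $(w,j,n,s)$ of $\Gamma = \N^3 \times
2^{<\N}$. We call $w$ its \emph{block} and $s$ its \emph{string}. For
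$w \in \N$, $y \in 2^\N$, and $k \in \N^\N$, set
\[
  \Gamma(w,y,k) = \{ (w,j,k(j),s) \mid j \in \N \text{ and }
    s \sqsubseteq y \},
\]
where $s \sqsubseteq y$ means that $s$ is a finite initial segment of
$y$. A set $W \subseteq \Gamma$ is \emph{sparse} if for all $w, j \in \N$
and $y \in 2^\N$, it contains only finitely-many cells $(w,j,n,s)$ with
$s \sqsubseteq y$. A finite or infinite sequence of elements of $\Gamma
\times \N$ \emph{lists} the cells appearing as first coordinates of its
terms.

Fix a $\SigmaTwo$-complete set $S \subseteq 2^\N$ with a parameter-free
$\Sigma^1_2$ definition. The following fact is established in the
appendix.

\begin{proposition} \label{core}
  There is a closed set $F \subseteq 2^\N \times (\Gamma \times \N)^\N$
  such that:
  \begin{enumerate}
    \item If $a \in S$, then there is a sparse set $W$ such that every
      $v \in F_a$ lists a member of $W$.
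    \item If $a \notin S$, and for each $i \in \N$ we are given $w_i \in
      \N$ and an analytic set $A_i \subseteq 2^\N \times \N^\N$ projecting
      onto $2^\N$, then there are pairs $(y_i,k_i) \in A_i$ and $v \in
      F_a$ such that $v$ lists only members of $\bigcup_i
      \Gamma(w_i,y_i,k_i)$.
  \end{enumerate}
\end{proposition}

Set $b_{w,j} = 3^{w+j+2}$, so that $\sum_{w,j} 1 / b_{w,j} = 1/4$. The
\emph{labels} of a cell $\gamma = (w,j,n,s)$ are the pairs $(\gamma,l)$
with $l < b_{w,j}$. Let $\Lambda$ be the set of all labels. We say that a
set $\theta \subseteq \Lambda$ \emph{meets} a cell if it contains one of
its labels, and \emph{fills} the cell if it contains all of them. It is
\emph{legal in block $w$} if it contains at most one label of each cell
in this block, and the cells in this block which it meets have pairwise
comparable strings. It is \emph{legal} if it is legal in every block. The
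family of legal sets is compact.

Given a sparse set $W$, let $\Lambda^W_{w,j}$ be the set of labels of
those cells in $W$ whose first two coordinates are $w$ and $j$. Every
legal set has finite intersection with $\Lambda^W_{w,j}$.

\begin{proof}[Proof of Theorem \ref{main}.]
  Set $Y = (\Z/3\Z)^\N$, and let $Y_0$ be the countable set of its
  eventually zero elements. By the Alexandrov--Urysohn theorem (see
  \cite[Theorem 7.7]{Kechris}), we can identify the space $Y \setminus
  Y_0$ with $(\Gamma \times \N)^\N$. We work in the group
  \[
    Q = (\Z/3\Z)^\Lambda \times Y^\N \cong (\Z/3\Z)^\N,
  \]
  whose points we write as $(\xi, (v_w)_{w \in \N})$. Let $\supp \xi$ be
  the set of labels at which $\xi$ is non-zero. Let $O_w$ be the open set
  of points for which $\supp \xi$ is not legal in block $w$, and set $K =
  Q \setminus \bigcup_w O_w$.

  Let $R^w$ consist of all $(a, \xi, (v_{w'})_{w' \in \N}) \in 2^\N \times
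  Q$ such that $v_w \in F_a$, the set $\supp \xi$ fills every cell listed
  by $v_w$, and $\supp \xi$ is legal in all blocks $w' < w$. Let $D$ be
  the complement of $\bigcup_w R^w$. Legal sets fill no cells, so $K
  \subseteq D_a$ for all $a \in 2^\N$.

  \begin{lemma} \label{remainder}
    The set $D$ is $\sigma$-compact, and $D_a \setminus K$ is a symmetric
    cozero set for all $a \in 2^\N$.
  \end{lemma}

  \begin{proof}
    The set $R^w$ is relatively closed in the set where $v_w \notin Y_0$.
    Its complement is therefore the union of an open set and the
    countably-many sets on which $v_w$ takes a given value in $Y_0$. The
    sections of the latter sets are cosets of closed subgroups. As $O_w$
    is disjoint from $R^{w'}_a$ whenever $w' > w$, we have
    \[
      \textstyle
      D_a \setminus K = \bigcup_{w \in \N}
        \bigl( O_w \cap \bigcap_{w' \le w} (Q \setminus R^{w'}_a) \bigr).
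    \]
    Both claims follow, the second by Proposition \ref{closure}.
  \end{proof}

  \begin{lemma} \label{exactyes}
    Suppose that $a \in S$. Then $D_a$ is a symmetric cozero set.
  \end{lemma}

  \begin{proof}
    Fix $W$ as in Proposition \ref{core}, and apply Proposition
    \ref{cost} to the family of legal sets, the sets $\Lambda^W_{w,j}$,
    and the numbers $b_{w,j}$. The function $\xi \mapsto \supp \xi$ is
    continuous, and $\supp(2\xi - \xi') \subseteq \supp \xi \cup \supp
    \xi'$. So Proposition \ref{cost}(3) and Proposition \ref{minimum},
    with $\Theta$ a singleton, show that the set $P \subseteq Q$ where
    $\rho(\supp \xi) < 1$ is a symmetric cozero set. It contains $K$ by
    Proposition \ref{cost}(1). By Proposition \ref{cost}(2), a set of cost
    less than one fills no cell in $W$, so $P \subseteq D_a$. Thus $D_a =
    P \cup (D_a \setminus K)$, and Lemma \ref{remainder} applies.
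  \end{proof}

  \begin{lemma} \label{exactno}
    Suppose that $a \notin S$. Then $D_a$ is not a symmetric cozero set.
  \end{lemma}

  \begin{proof}
    Otherwise, apply Proposition \ref{obstruction} to the inclusion of
    $K$ into $D_a$ to obtain $x \in K$, $V_i$, and $\calE_i$. Note that
    $K$ is a product, with one factor for each block and one for each
    coordinate $v_w$, and that every basic open set restricts only
    finitely-many factors.

    Apply Proposition \ref{obstruction}(2) to a non-empty clopen subset of
    $K$ contained in $V_0$. For some $w \in \N$, the resulting set $8(U_0
    - z)$ contains every element $h$ of $Q$ vanishing outside of the
    coordinate $v_w$. So $\{h\} \in \calE_0$ for all such $h$.

    Next, choose distinct blocks $w_i > w$ such that $V_{i+1}$ contains a
    non-empty basic open set which does not restrict block $w_i$. Let
    $A_i$ consist of the pairs $(y,k)$ for which there exists $h \in Q$,
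    vanishing outside of block $w_i$, such that $\{h\} \in \calE_{i+1}$
    and $x + h$ is non-zero at every label of every cell in
    $\Gamma(w_i,y,k)$. Then $A_i$ is analytic.

    To check that $A_i$ projects onto $2^\N$, fix $y \in 2^\N$ and a point
    of the basic open set above. Let $Z'$ consist of the points of $K$
    which agree with this point outside of block $w_i$, and whose supports
    meet only those cells of block $w_i$ whose strings are initial
    segments of $y$. Obtain $z \in Z'$ and its neighborhoods from
    Proposition \ref{obstruction}(2), and reindex the latter as $U_{j,l}$,
    for $j \in \N$ and $l < b_{w_i,j}$.

    For each $j$, choose $k(j)$ so large that every point of $Z'$ which
    differs from $z$ only on cells of the form $(w_i,j,k(j),s)$ is in
    $U_{j,l}$ for all $l < b_{w_i,j}$. Obtain $z_{j,l} \in U_{j,l}$ by
    redefining $z$ on each cell $\gamma = (w_i,j,k(j),s)$ with $s
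    \sqsubseteq y$, so that its only non-zero entry on this cell is at
    $(\gamma,l)$. As there are two possible values for this entry, we can
    arrange that $x(\gamma,l) + 8 z_{j,l}(\gamma,l) \neq 0$. Set
    \[
      \textstyle
      h = \sum_{j,l} 8(z_{j,l} - z).
    \]
    Then $\{h\} \in \calE_{i+1}$, and $h$ vanishes outside of block $w_i$.
    As $b_{w_i,j}$ is divisible by three, the contributions of $z$ cancel
    on each of these cells, so $h(\gamma,l) = 8 z_{j,l}(\gamma,l)$. Hence
    $(y,k) \in A_i$.

    Now fix $(y_i,k_i) \in A_i$ and $v \in F_a$ as in Proposition
    \ref{core}(2). Let $h_{i+1}$ witness that $(y_i,k_i) \in A_i$, and let
    $h_0$ be the element which changes the coordinate $v_w$ of $x$ to $v$
    and vanishes elsewhere. Proposition \ref{obstruction}(1) implies that
    $x + \sum_i h_i \in D_a$. But this point agrees with $x$ on all blocks
    below $w$, and its support fills every cell listed by $v$. So it is in
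    $R^w_a$, a contradiction.
  \end{proof}

  Let $\Delta$ be as in Proposition \ref{transfer}. Then $\{(a,x) \mid x
  \in \Delta[D_a]\}$ is a projection of a $\sigma$-compact set, and hence
  a union of compact sets $L^n \subseteq 2^\N \times \R$. The function $a
  \mapsto (L^n_a)_{n \in \N}$ is Borel, and Lemmas \ref{exactyes} and
  \ref{exactno} show that $\bigcup_n L^n_a$ is exceptional exactly when $a
  \in S$. Together with the upper bound from \S\ref{cozero}, this proves
  the theorem.
\end{proof}

\section{Compact sets} \label{compact}

In order to handle $\calI$, we can no longer exclude points by fiat.
Instead, we will arrange that filling certain finite sets of cells
produces an interval. The device for doing so is as follows.

\begin{proposition} \label{active}
  Suppose that $(\Omega_m)_{m \in \N}$ is a sequence of non-empty finite
  sets. Then there are finite sets $L_i$ such that, for every set
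  $\theta$, the set
  \[
    \act(\theta) = \{ i \in \N \mid L_i \cap \theta \neq \emptyset \}
  \]
  is cofinite if and only if $\theta$ contains some $\Omega_m$.
\end{proposition}

\begin{proof}
  Enumerate the sequences in $\bigcup_n \prod_{m \le n} \Omega_m$ in order
  of length, and let $L_i$ be the range of the $i^{\text{th}}$ one. If
  $\Omega_m \subseteq \theta$, then $\theta$ intersects the range of every
  such sequence of length greater than $m$. If there are points $\lambda_m
  \in \Omega_m \setminus \theta$ for all $m$, then $\theta$ misses the
  ranges of the initial segments of $(\lambda_m)_{m \in \N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}.]
  Representing the set $F$ from Proposition \ref{core} by a tree, we
  obtain a continuous assignment $a \mapsto T_a$ of non-empty trees on
  $\Gamma \times \N$ such that $F_a$ is the set of branches of $T_a$.

  We add an \emph{auxiliary cell} $(w,t)$ for each $w \in \N$ and $t \in
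  (\Gamma \times \N)^{<\N}$. This cell lies in a new \emph{auxiliary block}
  $w$, its string is $t$, and it has $b_w = 2^{w+3}$ labels. Let
  $\Lambda^*$ be the enlarged set of labels, and extend the definition of
  legality to the new blocks. For $t \in T_a$, let $\Omega_{w,t}$ be the
  finite set of all labels of $(w,t)$ and of the cells listed by $t$. For
  $t \notin T_a$, set $\Omega_{w,t} = \Omega_{w,\emptyset}$.

  Apply Proposition \ref{active} to the sets $\Omega_{w,t}$. If we fix
  enumerations of $\Lambda^*$ and of the pairs $(w,t)$, and order
  sequences of equal length lexicographically, then each $L_i$ is a
  locally constant function of $a$. Take digit expansions with respect to
  $N_i = 2^{i+3}$. Let $Z$ be the compact space of pairs $(\theta,d)$ such
  that $\theta \subseteq \Lambda^*$ is legal and $d_i = 0$ for all $i
  \notin \act(\theta)$, and set
  \[
    \sigma(\theta,d) = \val(d) \quad \text{and} \quad K_a = \sigma(Z).
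  \]
  The set $\{(a,x) \mid x \in K_a\}$ is compact, so $a \mapsto K_a$ is
  Borel. Given the upper bound from \S\ref{cozero}, it is enough to show
  that $a \in S \iff K_a \in \calI$.

  \begin{lemma}
    Suppose that $a \in S$. Then $K_a \in \calI$.
  \end{lemma}

  \begin{proof}
    Fix $W$ as in Proposition \ref{core}. Then the tree $T'$ of all $t \in
    T_a$ listing no member of $W$ is well-founded. So the set
    $\Lambda^*_w$ of labels of the cells $(w,t)$ with $t \in T'$ has finite
    intersection with every legal set. Apply Proposition \ref{cost} to the
    family of legal sets, the sets $\Lambda^W_{w,j}$ and $\Lambda^*_w$, and
    the numbers $b_{w,j}$ and $b_w$. Each set $\Omega_{w,t}$ fills a cell in
    $W$ or an auxiliary cell whose string is in $T'$. So if $\rho(\theta) <
    1$, then $\theta$ contains none of these sets, and $\act(\theta)$ has
    infinite complement.

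    Define a lower semicontinuous function on $\calP(\Lambda^*) \times \R$
    by
    \[
      \textstyle
      \Phi(\theta,x) = \rho(\theta) + \sum_{i \notin \act(\theta)} \|q_i x\|.
    \]
    Suppose that $(\theta_m,x_m) \to (\theta,x)$ and $\Phi(\theta_m,x_m)$
    is bounded. Then $\Phi(\theta,x) < \infty$, and \eqref{seminorm} shows
    that $\Phi(\theta_m \cup \theta, 2x - x_m) - \Phi(\theta_m,x_m)$ is at
    most
    \[
      \textstyle
      \rho(\theta_m \cup \theta) - \rho(\theta_m) +
        \sum_{i \notin \act(\theta)}
          \min \{ \|2q_i(x - x_m)\|, 2\|q_i x\| \}.
    \]
    This tends to zero, by Proposition \ref{cost}(3) and dominated
    convergence. Proposition \ref{minimum} therefore implies that $P = \{x
    \mid \exists \theta \ \Phi(\theta,x) < 1\}$ is a symmetric cozero set.

    If $(\theta,d) \in Z$, then $\Phi(\theta, \val(d)) \le 1/2 + \sum_i
    1/N_i = 3/4$ by \eqref{digits}, so $K_a \subseteq P$. On the other
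    hand, the numbers $x \in \Z + \val(d)$, where $d_i = N_i / 2$ for all
    large $i$, are dense in $\R$. They satisfy $\|q_i x\| \ge 1/4$ for all
    large $i$, so $\Phi(\theta,x) = \infty$ whenever $\rho(\theta) < 1$.
    Thus $P$ has empty interior, and is exceptional by Proposition
    \ref{normalform}.
  \end{proof}

  Suppose from now on that $a \notin S$, and that $P$ is a symmetric cozero
  set containing $K_a$. We will show that $P$ contains an interval. Apply
  Proposition \ref{obstruction} to $\sigma$ to obtain $x$, $V_i$, and
  $\calE_i$.

  For $\theta \subseteq \Lambda^*$ and $m \in \N$, let $J(\theta,m)$ be the
  compact set of numbers $\val(d)$ such that $d_i = 0$ unless $i \ge m$ and
  $i \in \act(\theta)$. These sets increase with $\theta$ and decrease with
  $m$, and
  \begin{equation} \label{cubes}
    J(\theta \cup \theta', m) \subseteq J(\theta,m) + J(\theta',m).
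  \end{equation}
  We say that $E \in \calK(\R)$ \emph{spans} a set of cells if for every
  finite set $\theta$ of labels of these cells, there exists $m \in \N$ such
  that $E$ contains a translate of $8J(\theta,m)$. Note that containing a
  translate of a given non-empty compact set is a closed condition on $E$.

  A \emph{basic neighborhood} of $(\theta,d) \in Z$ is given by a number $m$
  and a finite set $L \supseteq \bigcup_{i<m} L_i$ of labels. It consists of
  the points of $Z$ agreeing with $(\theta,d)$ on $L$ and on the first $m$
  digits. If $\theta'$ is legal and agrees with $\theta$ on $L$, then the
  $\sigma$-image of the set of points in this neighborhood with first
  coordinate $\theta'$ is a translate of $J(\theta',m)$. Fix a basic
  neighborhood $V_i' \subseteq V_i$ for each $i$. Then fix an auxiliary
  block $w$ none of whose labels is used in the definition of $V_0'$, and
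  ordinary blocks $w_i$ with the same property for $V_{i+1}'$.

  \begin{lemma} \label{span}
    \begin{enumerate}
      \item For all $i \in \N$ and $y \in 2^\N$, there exists $k \in \N^\N$
        such that some member of $\calE_{i+1}$ spans $\Gamma(w_i,y,k)$.
      \item For all $v \in (\Gamma \times \N)^\N$, there exists $t
        \sqsubseteq v$ such that some member of $\calE_0$ spans
        $\{(w,t)\}$.
    \end{enumerate}
  \end{lemma}

  \begin{proof}
    For (1), let $Z'$ be the non-empty compact set of all $(\theta,d) \in
    V_{i+1}'$ such that the strings of the cells in block $w_i$ met by
    $\theta$ are initial segments of $y$. Proposition \ref{obstruction}(2)
    yields $z = (\theta,d) \in Z'$ and neighborhoods $U_{j,l}$ of $z$ in
    $Z'$, for $j \in \N$ and $l < b_{w_i,j}$, such that
    \[
      \textstyle
      E = \sum_{j,l} 8(\sigma(U_{j,l}) - \sigma(z)) \in \calE_{i+1}.
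    \]
    Each $U_{j,l}$ contains the intersection of $Z'$ with a basic
    neighborhood of $z$ contained in $V_{i+1}'$. Choose $k(j)$ so large that
    the finitely-many basic neighborhoods associated with $j$ use no labels
    of cells of the form $(w_i,j,k(j),s)$. Obtain $\theta_{j,l}$ from
    $\theta$ by making $(\gamma,l)$ its only label in each cell $\gamma =
    (w_i,j,k(j),s)$ with $s \sqsubseteq y$. Then $\theta_{j,l}$ is legal,
    and $\sigma(U_{j,l})$ contains a translate of $J(\theta_{j,l}, m_{j,l})$
    for some $m_{j,l}$. Every finite set of labels of cells in
    $\Gamma(w_i,y,k)$ is covered by finitely-many of the sets
    $\theta_{j,l}$, so \eqref{cubes} shows that $E$ spans $\Gamma(w_i,y,k)$.

    For (2), let $Z'$ consist of all $(\theta,d) \in V_0'$ such that the
    strings of the cells in auxiliary block $w$ met by $\theta$ are initial
    segments of $v$. Obtain $z = (\theta,d)$ and neighborhoods $U_l$, for $l
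    \in \N$, from Proposition \ref{obstruction}(2). Choose $t \sqsubseteq v$
    so long that the basic neighborhoods associated as above with $U_l$, for
    $l < b_w$, use no labels of $(w,t)$. For each $l < b_w$, obtain
    $\theta_l$ from $\theta$ by making the $l^{\text{th}}$ label of $(w,t)$
    its only label in this cell. Then $\sigma(U_l)$ contains a translate of
    $J(\theta_l,m_l)$ for some $m_l$, and \eqref{cubes} again completes the
    proof.
  \end{proof}

  Let $A_i$ be the set of pairs $(y,k)$ such that some member of
  $\calE_{i+1}$ spans $\Gamma(w_i,y,k)$. This set is analytic, and it
  projects onto $2^\N$ by Lemma \ref{span}(1). Fix $(y_i,k_i) \in A_i$ and
  $v \in F_a$ as in Proposition \ref{core}(2), as well as sets $E_{i+1} \in
  \calE_{i+1}$ spanning $\Gamma(w_i,y_i,k_i)$. Lemma \ref{span}(2) provides
  $t \sqsubseteq v$ and $E_0 \in \calE_0$ spanning $\{(w,t)\}$.

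  Then $t \in T_a$, and each of the finitely-many labels in $\Omega_{w,t}$
  belongs to a cell in one of the sets spanned by the $E_i$. So
  \eqref{cubes} implies that $x + \sum_i E_i$, which is a subset of $P$,
  contains a translate of $8J(\Omega_{w,t},m)$ for all large $m$. But
  $\act(\Omega_{w,t})$ is cofinite, so $J(\Omega_{w,t},m) = [0, 1/q_m]$ for
  all large $m$. Hence $P$ contains an interval, and Proposition
  \ref{normalform} shows that $K_a \notin \calI$.
\end{proof}

\section*{Appendix: Jump hierarchies}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{lemma}{0}

Our proof of Proposition \ref{core} adapts two classical arguments. The
first, going back to Harrison, uses boundedness to obtain jump hierarchies
along ill-founded orders (see \cite{Harrison}). The second shows that there
are none along orders with hyperarithmetic descending sequences (compare
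\cite{Friedman}). The use of bounds on countable ordinals as a source of
$\SigmaTwo$-hardness also appears in \cite{TodorcevicVidnyanszky}.

We write $\le_T$ for Turing reducibility, $\oplus$ for the join, and $X'$
for the jump of $X$. The following is the main result of \cite{Steel}.

\begin{theorem}[Steel] \label{steel}
  Suppose that $R \subseteq 2^\N \times 2^\N$ is arithmetical. Then there is
  no sequence $(X_n)_{n \in \N}$ such that, for all $n \in \N$, we have
  $X_{n+1}' \le_T X_n$ and $X_{n+1}$ is the unique $Y$ with $(X_n,Y) \in R$.
\end{theorem}

The next fact is essentially due to Enderton--Putnam (see
\cite{EndertonPutnam}).

\begin{proposition} \label{hyperarithmetic}
  Suppose that $Y \le_T X_n$ and $X_{n+1}' \le_T X_n$ for all $n \in \N$.
  Then every $\Delta^1_1(Y)$ subset of $\N$ is computable from every $X_n$.
\end{proposition}

\begin{proof}
  Every $\Delta^1_1(Y)$ set is computable from one of the iterated jumps
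  $H_e^Y$, where $e$ is an ordinal notation relative to $Y$. Moreover, there
  is a $\Pi^0_2(Y)$ predicate $\psi$ such that $H_e^Y$ is the unique solution
  of $\psi(e,\cdot)$, for all such $e$ (see \cite[Chapter II]{Sacks}). We show
  by induction on $e$ that $H_e^Y \le_T X_n$ for all $n$. Only the limit case
  requires comment. There $H_e^Y$ is the join of sets $H_{e_m}^Y$, for a
  $Y$-computable sequence of smaller notations $e_m$. By the induction
  hypothesis, $j \in H_{e_m}^Y$ if and only if $j$ belongs to some
  $X_{n+3}$-computable solution of $\psi(e_m,\cdot)$. So $H_e^Y$ is
  $\Sigma^0_3(X_{n+3})$, and therefore $H_e^Y \le_T X_{n+3}''' \le_T X_n$.
\end{proof}

Let $\mathrm{LO}$ denote the space of strict linear orders of $\N$. The
\emph{well-founded part} of such an order is its largest well-ordered initial
segment. We need a standard consequence of Shoenfield's absoluteness theorem.

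\begin{proposition} \label{orders}
  There is an analytic set $O \subseteq 2^\N \times \mathrm{LO}$ such that:
  \begin{enumerate}
    \item If $a \in S$, then there exists $\alpha < \omega_1$ such that the
      well-founded part of every order in $O_a$ has type at most $\alpha$.
    \item If $a \notin S$, then $O_a$ contains well-orders of arbitrarily
      large countable type.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix trees $T(a,x)$ on $\N$, uniformly computable from $a, x \in 2^\N$, such
  that $a \in S$ if and only if some $T(a,x)$ is well-founded. Let $O_a$
  consist of the orders isomorphic to the ordinals of a countable
  $\omega$-model of $\mathrm{ZFC}$ without the power set axiom which contains
  $a$, and in which no tree $T(a,x)$ has an ordinal-valued rank function. Then
  $O$ is analytic.

  If $a \notin S$, then every countable elementary submodel of $H(\omega_1)$
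  containing $a$ is such a model, which gives condition (2). If $a \in S$, then
  Shoenfield's theorem yields $x \in L[a]$ for which $T(a,x)$ is well-founded.
  Both $x$ and a rank function for this tree belong to $L_\alpha[a]$, for some
  $\alpha < \omega_1$. They therefore belong to every $\omega$-model of our
  theory which contains $a$ and whose ordinals have well-founded part of type
  greater than $\alpha$. This gives condition (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}.]
  Given ${\prec} \in \mathrm{LO}$, $i \in \N$, and a sequence $\mathbf{k} =
  (k_n)_{n \in \N}$ of elements of $\N^\N$, let $y_i({\prec},\mathbf{k}) \in
  2^\N$ code the join of $\prec$, $\{i\}$, and
  \[
    \{ (n,j,k_n(j)) \mid n \prec i \text{ and } j \in \N \}.
  \]
  If $n \prec i$, then both $k_n$ and $y_n({\prec},\mathbf{k})$ are uniformly
  computable from $n$ and $y_i({\prec},\mathbf{k})$.

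  Consider the set of pairs $(a,\gamma) \in 2^\N \times \Gamma^\N$ for which
  there are an ill-founded order ${\prec} \in O_a$, a sequence $\mathbf{k}$, and
  natural numbers $w_i$ such that the range of $\gamma$ is
  \[
    \textstyle
    \bigcup_{i \in \N} \Gamma(w_i, y_i({\prec},\mathbf{k}), k_i).
  \]
  This set is analytic, so it is the projection of a closed set $F \subseteq
  2^\N \times (\Gamma \times \N)^\N$.

  To verify condition (2), suppose that $a \notin S$, and let $O'$ be the
  analytic set of orders ${\prec} \in O_a$ for which there exists $\mathbf{k}$
  with $(y_i({\prec},\mathbf{k}), k_i) \in A_i$ for all $i$. As
  $y_i({\prec},\mathbf{k})$ involves only those $k_n$ with $n \prec i$, and each
  $A_i$ projects onto $2^\N$, transfinite recursion shows that $O'$ contains
  every well-order in $O_a$. The types of an analytic set of well-orders are
  bounded below $\omega_1$ (see \cite[\S31.A]{Kechris}), so Proposition
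  \ref{orders}(2) implies that $O'$ contains an ill-founded order. This is
  exactly what is needed.

  To verify condition (1), suppose that $a \in S$, and fix $\alpha$ as in
  Proposition \ref{orders}(1). Let $I({\prec})$ be the set of $i \in \N$ whose
  $\prec$-predecessors do not form a well-order of type at most $\alpha$. The
  function $I$ is Borel, so there exists $p \in 2^\N$ such that $I({\prec})$ is
  $\Delta^1_1({\prec} \oplus p)$ for all ${\prec} \in \mathrm{LO}$. If ${\prec}
  \in O_a$, then $I({\prec})$ is the complement of its well-founded part.

  Call $s \in 2^{<\N}$ \emph{$j$-critical} if it is minimal with the property
  that the $j^{\text{th}}$ oracle machine, on input $j$ and with the partial
  oracle $s \oplus p$, halts within $|s|$ steps. Each $y \in 2^\N$ has at most
  one $j$-critical initial segment, and it has one exactly when $j \in (y \oplus
  p)'$. So the set
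  \[
    W = \{ (w,j,n,s) \in \Gamma \mid s \text{ is $j$-critical and }
      n \le |s| \}
  \]
  is sparse. Moreover, if $\Gamma(w,y,k) \cap W = \emptyset$, then $k(j)$ bounds
  the length of any $j$-critical initial segment of $y$, so $(y \oplus p)' \le_T
  y \oplus k \oplus p$.

  Assume that some $v \in F_a$ lists no member of $W$. Fix the associated
  ill-founded order $\prec$ and sequence $\mathbf{k}$, and write $y_i =
  y_i({\prec},\mathbf{k})$. Then
  \[
    n \prec i \implies
      (y_n \oplus p)' \le_T y_n \oplus k_n \oplus p \le_T y_i \oplus p.
  \]
  The set $I({\prec})$ is non-empty and has no $\prec$-least element. Let $i_0$
  be its numerically least element, and let $i_{n+1}$ be the numerically least
  $i \in I({\prec})$ with $i \prec i_n$. Proposition \ref{hyperarithmetic},
  applied to $Y = {\prec} \oplus p$ and the sets $y_{i_n} \oplus p$, shows that
  each of the latter computes $I({\prec})$. So the sets
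  \[
    X_n = y_{i_n} \oplus p \oplus I({\prec})
  \]
  also satisfy $X_{n+1}' \le_T X_n$. But $X_n$ uniformly computes $\prec$, $i_n$,
  and $I({\prec})$, hence $i_{n+1}$, and hence $X_{n+1}$. The graph of a Turing
  functional performing this computation is arithmetical, contradicting Theorem
  \ref{steel}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL}
H.~Becker, S.~Kahane, and A.~Louveau, \emph{Some complete $\Sigma^1_2$ sets in
harmonic analysis}, Trans. Amer. Math. Soc. \textbf{339} (1993), 323--336.

\bibitem{Belna}
C.L. Belna, \emph{Symmetric continuity of real functions}, Proc. Amer. Math.
Soc. \textbf{87} (1983), 99--102.

\bibitem{EndertonPutnam}
H.B. Enderton and H.~Putnam, \emph{A note on the hyperarithmetical hierarchy},
J. Symbolic Logic \textbf{35} (1970), 429--430.

\bibitem{Fried}
H.~Fried, \emph{\"Uber die symmetrische Stetigkeit von Funktionen}, Fund. Math.
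\textbf{29} (1937), 134--137.

\bibitem{Friedman}
H.~Friedman, \emph{Uniformly defined descending sequences of degrees}, J.
Symbolic Logic \textbf{41} (1976), 363--367.

\bibitem{Harrison}
J.~Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc.
\textbf{131} (1968), 526--543.

\bibitem{Hausdorff}
F.~Hausdorff, \emph{Probl\`eme 62}, Fund. Math. \textbf{25} (1935), 578.

\bibitem{Kechris}
A.S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol. 156, Springer-Verlag, New York, 1995.

\bibitem{Preiss}
D.~Preiss, \emph{A note on symmetrically continuous functions}, \v{C}asopis
P\v{e}st. Mat. \textbf{96} (1971), 262--264.

\bibitem{Sacks}
G.E. Sacks, \emph{Higher recursion theory}, Springer-Verlag, Berlin, 1990.

\bibitem{Steel}
J.~Steel, \emph{Descending sequences of degrees}, J. Symbolic Logic
\textbf{40} (1975), 59--61.

\bibitem{SteinZygmund}
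E.M. Stein and A.~Zygmund, \emph{On the differentiability of functions}, Studia
Math. \textbf{23} (1963/64), 247--283.

\bibitem{Thomson}
B.S. Thomson, \emph{Symmetric properties of real functions}, Marcel Dekker, New
York, 1994.

\bibitem{TodorcevicVidnyanszky}
S.~Todor\v{c}evi\'c and Z.~Vidny\'anszky, \emph{A complexity problem for Borel
graphs}, Invent. Math. \textbf{226} (2021), 225--249.

\bibitem{Uher}
J.~Uher, \emph{Symmetric semicontinuity implies continuity}, Trans. Amer. Math.
Soc. \textbf{293} (1986), 421--429.

\end{thebibliography}

\end{document}
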